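\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bE}{\mathbf E}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1\,:}\ }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
\textbf{\large The exact Reynolds number exponents in the hierarchy of length scales\\
for the three-dimensional Navier-Stokes equations}
\end{center}
\begin{center}
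Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gibbon showed that suitable powers of the vorticity moments of a Navier-Stokes flow have
time averages at most $c\,Re^3$. He deduced upper bounds, running from $Re^{3/4}$ to $Re^3$,
for a hierarchy of inverse lengths. Matching lower bounds are proved here for smooth
time-dependent forcing. One family of smooth time-periodic flows attains every bound in the
hierarchy at every instant, up to a factor $Re^{o(1)}$. The forces tend to zero in $C^\infty$
while the energy tends to a positive limit. The flows carry energy from the scale of the box
into a vortex neck of width $Re^{-3+o(1)}$.
\end{abstract}

\noindent\textbf{Keywords\,:} {\small Navier-Stokes, vorticity moments, inverse length scales,
sharp bounds, intermittency}

\section{\large Introduction}

Kolmogorov's theory places the smallest eddies of a turbulent flow at $Re^{-3/4}$ times the
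size of the domain. Rigorous estimates leave room for much smaller structures. The gap might
reflect a weakness of the estimates, or it might be filled by solutions. This paper shows
that it is filled by solutions.

Consider mean-zero solutions of
\begin{equation}\label{NS}
\p_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \dv u=0,
\end{equation}
on a periodic box of side $L=1$. Let $\langle\cdot\rangle$ be the upper limit of time averages
over $[0,T]$ as $T\to\infty$. Following Doering and Foias \cite{DF}, put
$U_0^2=\langle\|u\|_2^2\rangle$ and $Re=U_0/\nu$. With $\omega=\operatorname{curl}u$, define
\begin{equation}
\Omega_m=\|\omega\|_{2m},\qquad \alpha_m=\frac{2m}{4m-3},\qquad
D_m=(\nu^{-1}\Omega_m)^{\alpha_m},\qquad 1\le m\le\infty .
\end{equation}
Starting from the estimates of Foias, Guillop\'e and Temam \cite{FGT}, Gibbon \cite{G12} proved
for weak solutions with steady large-scale forcing that
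\begin{equation}\label{upper}
\langle D_m\rangle\le c\,Re^3,\qquad\text{and so}\qquad
\lambda_m^{-1}:=\langle D_m\rangle^{1/2\alpha_m}\le c\,Re^{3/2\alpha_m}.
\end{equation}
As recalled in \S\ref{sec2}, steadiness of the force is not needed. It suffices that
$\sup_t\|f\|_{H^2}\le c\,U_0^2$.

The bound was later extended to all derivatives \cite{G19}, and there are space-time
counterparts of the same scaling \cite{VY,Y}. Gibbon and Vincenzi \cite{GV} have connected it
with the lower limit $-2/3$ for the scaling exponent in the multifractal model. None of this
work changes the exponent $3$ or shows that it is needed. In simulations the $D_m$ decrease
markedly with $m$ \cite{Don}, which suggests that \eqref{upper} might be far from optimal when
$m>1$. Lower bounds for $m=1$ belong to the study of anomalous dissipation, where Bru\`e and
De Lellis \cite{BD} obtained examples on a finite time interval with H\"older-bounded forces.
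OpenAI \cite{OA} has constructed a finite-time singularity with a smooth force, and Lei and Ren
\cite{LR} have simplified the proof. That result concerns a single instant and does not address
the growth of $\langle D_m\rangle$ with $Re$. We therefore ask\,: \textit{can a uniformly smooth
force sustain motion at the scales allowed by \eqref{upper}, all the way down to $Re^{-3}$?}

\section{\large The exact Reynolds number exponent}\label{sec2}

Let $(r,\theta,z)$ be cylindrical coordinates centred in the box. Fix a smooth cutoff
$\chi_0(r)$ which equals $1$ for $r\le1/4$ and $0$ for $r\ge1/3$.

\begin{theorem}\label{main}
For every sufficiently small $\nu>0$ there is a smooth, time-periodic, mean-zero solution
$u^\nu$ of \eqref{NS}, with divergence-free force $f^\nu$, such that as $\nu\to0$
\begin{equation}\label{lim}
\|f^\nu\|_{C^k_{x,t}}\to0\ \text{ for every }k,\qquad
\sup_t\|u^\nu(t)-\chi_0r^{-2/3}e_\theta\|_2\to0,
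\end{equation}
and
\begin{equation}\label{lower}
\inf_t\ \inf_{1\le m\le\infty}D_m(t)\ \ge\ Re^{3-o(1)}.
\end{equation}
For these solutions, uniformly in $1\le m\le\infty$,
\begin{equation}\label{exact}
\langle D_m\rangle=Re^{3+o(1)},\qquad \lambda_m^{-1}=Re^{3/2\alpha_m+o(1)}.
\end{equation}
\end{theorem}

\head{Remark} By \eqref{lim}, $U_0$ has a positive limit. Hence $3$ is the least possible
exponent in \eqref{upper}, for each $m$, in every class of forces
$\sup_t\|f\|_{C^k}\le c\,U_0^2$ with $k\ge2$ and $c>0$. Nor can $\alpha_m$ be increased with
the same right-hand side. The forces here are time-periodic. The theorem does not decide
optimality within the narrower class of steady, band-limited forces used in \cite{G12}.

\medskip
Fix $b\in(\frac12,\frac23)$ and put $\epsilon=2-3b$. Constants may depend on $b$ but never on
$\nu$, and $\asymp$ denotes two-sided bounds with such constants. Sections \ref{sec3} and
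\ref{sec4} prove the following statement.

\begin{proposition}\label{fixedb}
Fix $k$. For all small $\nu$ there are a length $\ell\asymp\nu^{1/(1-b)-\epsilon}$ and a smooth,
time-periodic, mean-zero solution, with $\dv f=0$ and $\|f\|_{C^k_{x,t}}\le\epsilon$, such that
at all times
\[
\|u-\chi_0r^{-b}e_\theta\|_2\le\epsilon,\qquad \|u\|_\infty\asymp\ell^{-b},\qquad
|\omega|\ge c\,\ell^{-1-b}\ \text{ for }|x|\le c\,\ell .
\]
\end{proposition}

\head{Proof of Theorem \ref{main}} Since $\ell^{1-b}\ge\nu$ and $1/\alpha_m=2-3/2m$,
\[
\nu^{-1}\Omega_m\ge c\,\ell^{-2+3/2m},\qquad D_m\ge c\,\ell^{-1}\ge c\,\nu^{-3+4\epsilon},
\]
with $c$ independent of $m$. Letting $\epsilon\to0$ and $k\to\infty$ sufficiently slowly as
$\nu\to0$ gives \eqref{lim} and \eqref{lower}.

For \eqref{exact} we check that the argument of \cite{FGT,G12} allows these forces. Rescale
time and velocity so that $\nu=1$. Then $\|f\|_{H^2}\le\mathcal G:=Re^2$. With
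$H_n=\|\nabla^nu\|_2^2$, the energy balance gives $\langle H_1\rangle\le Re^3$. Also
\[
\dot H_3+H_4\le C\|u\|_\infty^2H_3+C\mathcal G^2\le CH_1^{3/4}H_3^{5/4}+C\mathcal G^2 .
\]
Put $Y=(H_3+\mathcal G^2)^{1/5}$. Dividing by $Y^6$ and averaging gives
$\langle H_4Y^{-6}\rangle\le C\langle H_1^{3/4}Y^{1/4}\rangle+C$. From
$H_3\le H_1^{1/3}H_4^{2/3}$ we get $Y\le H_1^{1/3}(H_4Y^{-6})^{2/3}+\mathcal G^{2/5}$. Young's
inequality now yields $\langle Y\rangle\le C\,Re^3$. Finally
$\|\omega\|_\infty\le CH_1^{1/8}H_3^{3/8}$ implies $D_m\le C(H_1+Y)$. \done

The solution is a slender axisymmetric vortex together with short waves which supply its
Reynolds stress. This framework is due to OpenAI \cite{OA}; see also \cite{LR}. From those
papers come the analytic core, the five radial moments, the stress cone and its relaxation by
rapid radial oscillation, and the growing and decaying pulses separated by an auxiliary
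variable. The instability is the centrifugal one of Leibovich and Stewartson \cite{LS}. We
prove the forms of these tools that we need.

The new ingredients are a steady core which closes up periodically, and a means of feeding it
with almost no loss of energy per octave. Axial waves move energy radially, and a meridional
cell moves it along the axis. The first of these was suggested by the spiralling solutions of
parabolic systems in \cite{Mo}. In addition, our pulses control all five traceless components
of the stress, so the slow mean flow needs no later correction.

\section{\large Construction of the mean flow}\label{sec3}

The constants $\eta,\delta,\kappa,d_0$ (small) and $M,K,N_1,N_2$ (large) are chosen in that
order, and $\nu\to0$ last. Put $\Lambda=(\log\nu)^2$ and $h=\nu^{\epsilon/40}$. A function is
\emph{negligible} if it and all its derivatives are $O(\nu^k)$ for every $k$. Until the final
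cutoff we work in the cylinder $r\le1$, $z\in\mathbb R/\mathbb Z$.

\subsection{Scales}

For $Z\in2\pi\mathbb N$, define the vortex radius $\rho$ and a stretched axial coordinate
$\zeta$, vanishing at $z=0$, by
\begin{equation}\label{rho}
\rho^{-\epsilon}=\ell^{-\epsilon}\sum_{j\in\mathbb Z}\operatorname{sech}\kappa(\zeta-jZ),
\qquad dz=\nu^{-1}\rho^{2-b}\,d\zeta .
\end{equation}
Then $\min\rho\asymp\rho(0)\asymp\ell$ and $r_0:=\max\rho\asymp\ell e^{\kappa Z/2\epsilon}$.
The period in $z$ is comparable to $r_0^{2-b}/\nu$. We can therefore choose $Z$, and then
$\ell$, so that this period is exactly $1$ and
\[
\ell\asymp\nu^{1/(1-b)-\epsilon},\qquad r_0\asymp\nu^{1/(2-b)} .
\]
In the strip $|\operatorname{Im}\zeta|\le\pi/4\kappa$ the terms of the sum lie in the sector
$|\arg|\le\pi/4$. Thus $\rho$ is holomorphic there and $|\p_\zeta\log\rho|\le C\kappa$, with $C$
independent of $\kappa$. Outside a bounded neighbourhood of $Z/2$ modulo $Z$, one term dominates
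the sum. Hence
\begin{equation}\label{convex}
\rho^{-\epsilon}\p_\zeta^2\rho^\epsilon\ge\kappa^2/2\qquad\text{except where }\rho\asymp r_0 .
\end{equation}
The slenderness parameter is
\begin{equation}\label{mu}
\mu(r)=\nu r^{b-1}\big\{1+(r/r_0)^{1+b/2}\big\}.
\end{equation}
It satisfies $\mu\le C\nu^{\epsilon/3}\le h^{10}$ for $c\ell\le r\le1$.

At radius $r$, the \emph{local units} of radial length, axial length and time are $r$, $r/\mu$
and $r^{1+b}/\mu$. The unit of velocity is $r^{-b}$ and that of Reynolds stress is
$\mu r^{-2b}$. Other quantities inherit units from their definitions. In the \emph{core}
$r\le r_e(z)$, where $r_e\asymp\rho$ is chosen in Lemma \ref{core}, we use the units at $r_e$.
A function is \emph{regular} if in local units it and each of its derivatives are bounded,
uniformly in position and $\nu$. The $O$-estimates of this section are in local units.

\subsection{Moments and stress}

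A \emph{state} consists of a swirl velocity $V$, an axial velocity $W$ and five moments
$\cM=(A,B,P,F,G)$, all functions of $(r,z,t)$. Its \emph{defect} is
\begin{equation}
\bc=\p_r\cM-\cN,\qquad \cN=\big(r^2V,\ rW,\ V^2/r,\ r(W^2-\tfrac12V^2),\ r^2VW\big).
\end{equation}
Write $\Omega=V/r$ for the angular velocity and $g=(g_\theta,g_z)=(r\p_r\Omega,\p_rW)$ for the
shear. With $\tilde F=F+\frac12r^2P$, define
\begin{equation}\label{tau}
\begin{gathered}
r^2\tau_\theta=\p_tA+\p_zG-rV\p_zB,\qquad
r\tau_z=\p_tB+\p_z\tilde F-W\p_zB+\nu\p_z^2B,\\
\sigma=\tau-\nu g .
\end{gathered}
\end{equation}
Suppose $c_A=c_B=0$. Then $U=(-\p_zB/r,V,W)$ is divergence-free. The symmetric tensor with
\begin{gather*}
\Pi_{rr}=P,\qquad r^2\Pi_{\theta z}=\p_rG,\qquad r\Pi_{zz}=\p_r\tilde F,\qquad
r^2\Pi_{r\theta}=-\p_tA-\p_zG,\\
r\Pi_{rz}=-\p_tB-\p_z\tilde F,\qquad \Pi_{\theta\theta}=\p_r(rP)+r\p_tU_r+r\p_z\Pi_{rz}
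\end{gather*}
satisfies $\p_tU+\dv\Pi=0$ identically. So $\sT=\Pi-U\otimes U+\nu(\nabla U+\nabla U^{T})$ obeys
\begin{equation}\label{NSR}
\p_tU+\dv(U\otimes U+\sT)=\nu\Delta U .
\end{equation}
Substitution gives $(\sT_{r\theta},\sT_{rz})=-\sigma$. For a regular state it also gives, up to
terms of size $\mu^2r^{-2b}$,
\begin{equation}\label{other}
\sT_{\theta\theta}-\sT_{rr}=rc_P,\qquad \sT_{zz}-\sT_{rr}=c_F/r+\tfrac12rc_P,\qquad
\sT_{\theta z}=c_G/r^2 .
\end{equation}
Conversely, a regular axisymmetric solution of the unforced equations near the axis defines a
state, by integrating its momentum densities and fluxes from the axis. For that state $\sT=pI$,
$\sigma=0$ and $\bc=O(\mu^2)$.

When $\Omega>0>g_\theta$, put
\begin{equation}\label{qD}
q=\frac{|g|^2}{-2\Omega g_\theta},\qquad
D=r(\tau\cdot g+2\nu\Omega g_\theta)=r\big\{\sigma\cdot g+\nu|g|^2(1-q^{-1})\big\}.
\end{equation}
Let $\ba=g/|g|$ and $\ba^\perp$ be an orthonormal frame in the $(\theta,z)$ plane, and let
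$\sigma_\parallel,\sigma_\perp$ be the components of $\sigma$ in it. The state is
\emph{admissible} at a point if
\begin{equation}\label{adm}
1<q<\tfrac32,\qquad \sigma_\parallel>\sqrt{q-1}\,|\sigma_\perp| .
\end{equation}
The inequality $q<1$ says that $g/\Omega$ lies in the open unit disc $\mathbb D$ centred at
$(-1,0)$. The power law $(V,W)=(r^{-b},0)$ has $g/\Omega=(-1-b,0)\in\mathbb D$. With the moments
\[
\cM_\infty=\Big(\frac{r^{3-b}}{3-b},\ 0,\ -\frac{r^{-2b}}{2b},\ -\frac{r^{2-2b}}{4-4b},\ 0\Big)
\]
it has $\bc=0$ and $\tau=0$.

\begin{lemma}\label{mom}
(a) Let $(V,W)$ be sufficiently close to $(r^{-b},0)$, uniformly on $[1,2]$. Then
$\int_1^2\cN\,dr$ can be changed by any small vector by adding to $(V,W)$ a combination of five
fixed bump functions supported in $(1,2)$. The coefficients depend smoothly on the vector and
on $(V,W)$, and vanish with the vector.

(b) Let a regular state be this close to the power law, in local units, for $r\ge3M\rho$. Let
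$K_1\ge1$ bound $\p_{z,t}(V,W)$ and $\p_zB$. Let $\bc_1$ be regular and vanish in the core, with
$|\bc_1|\le e_0$ small and $|\p_{z,t}\bc_1|\le e_1$. Then there is a regular state with defect
$\bc+\bc_1$ in which $V,W,g,\cM$ have changed by $O(e_0)$ and $\tau$ has changed by
$O(e_1+K_1e_0)+o(1)$. The implied constants do not depend on the state. For $r\le3M\rho$ the only
change is the addition of $\int_0^r\bc_1$ to $\cM$. For $r\ge16M\rho$ the change depends only on
the data in the dyadic interval containing $r$.
\end{lemma}

\head{Proof} At the power law, the variations of $A,P,F$ pair the variation of $V$ with
multiples of $r^2,r^{-1-b},r^{1-b}$. Those of $B,G$ pair the variation of $W$ with $r,r^{2-b}$.
Each list is linearly independent, so the implicit function theorem gives (a).

For (b), define the change of $\cM$ as the integral from the axis of $\bc_1$ plus the change of
$\cN$. Take a cutoff $\chi$ equal to $0$ below $3$ and $1$ above $4$. Treat the intervals
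$[2^j,2^{j+1}]$ in increasing order. On each, use (a), rescaled, to make the change of $\cM$ at
$2^{j+1}$ equal to $1-\chi(2^j/M\rho)$ times its value without a bump on that interval. The change
of $\cM$ then vanishes at every dyadic radius beyond $8M\rho$, so errors accumulate over boundedly
many intervals. The bump coefficients and the change of $\cM$ are $O(e_0)$, and their first
$(z,t)$ derivatives are $O(e_1+K_1e_0)$. Higher derivatives are bounded by smooth dependence.
Now use \eqref{tau}, where the term $\nu\p_z^2B$ is $O(\mu^2)=o(1)$. \done

\subsection{A steady periodic core}

We first fix a reference swirl $V_*(r)$ with $W_*=0$. Smooth the corner of $\min(r,r^{-b})$ so
that $-2<r\Omega_*'/\Omega_*\le0$. Integrate $\cN$ from the axis, starting from
$(0,0,P_*,0,0)$, with $P_*$ chosen so that $P\to0$ at infinity. For large $r$ only $A$ and $F$
differ from $\cM_\infty$. They differ by constants, which are small relative to $r^{3-b}$ and
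$r^{2-2b}$. Lemma \ref{mom}(a) removes them by a small swirl bump at a large radius. Thus
$V_*=r$ near the axis, the shear inequality persists, and $V_*=r^{-b}$ and $\cM=\cM_\infty$ beyond
some $r_*$.

\begin{lemma}\label{core}
If $\eta,\delta,\kappa,\nu$ are successively small, the unforced equations have a steady,
regular, axisymmetric solution in $r\le2\delta\rho(z)$, periodic in $z$, with
\[
\rho^{1+b}\Omega=1+O(\eta),\qquad \rho^bW=O(\delta),\qquad \rho^{2b}p=P_*+O(\delta).
\]
There is a regular periodic curve $r=r_e(z)$, with $0.9\,\delta\le r_e/\rho\le1.8\,\delta$, on
which $-g_\theta\asymp\Omega$ and $|q-\frac54|<\frac1{50}$.
\end{lemma}

\head{Proof} Near a point of the axis freeze $\rho$ and $\mu_1=\nu\rho^{b-1}$. Measure $r$, $z$
and velocity in units $\rho$, $\rho/\mu_1$ and $\rho^{-b}$, and write $U_r=\mu_1Y$. The
equations are $\p_r(rY)=-r\p_zW$ and
\begin{equation}\label{CK}
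\begin{aligned}
(\p_r^2+3r^{-1}\p_r)\Omega&=Y\p_r\Omega+2Y\Omega/r+W\p_z\Omega-\mu_1^2\p_z^2\Omega,\\
(\p_r^2+r^{-1}\p_r)W&=Y\p_rW+W\p_zW+\p_zp-\mu_1^2\p_z^2W,\\
\p_rp&=r\Omega^2-\mu_1^2\big(Y\p_rY+W\p_zY+\p_r\p_zW-\mu_1^2\p_z^2Y\big).
\end{aligned}
\end{equation}
Prescribe bounded holomorphic values of $(\Omega,W,p)$ on $r=0$, $|z|\le2$. We use the classical
majorant proof of the Cauchy-Kovalevskaya theorem. Series $\sum a_{jk}r^jz^k$ with norm
$\sum|a_{jk}|R^j\binom{j+k}{j}^{-1}$ form a Banach algebra. On it $\int_0^r$ and $\p_z\int_0^r$
have norm at most $R$. Take the three left sides of \eqref{CK} as unknowns. The radial
Laplacians are inverted by sending $r^j$ to $r^{j+2}/((j+2)(j+4))$ and to $r^{j+2}/(j+2)^2$.
Each factor on the right, including $Y/r$, is then a known series plus an operator of norm
$O(R)$ applied to the unknowns. For small $R$ this is a contraction, uniformly in
$0\le\mu_1\le1$. The functions $\Omega,W,p$ are even in $r$ and depend analytically on the data
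and on $\mu_1$. Solutions near different points of the axis agree, since their Taylor series are
determined by the data.

Now let primes denote $\p_\zeta$, and put
\begin{gather*}
\gamma=(1+32\eta\sin\zeta)^{1/2},\qquad w_1=-\eta(4\cos\zeta+\cos2\zeta),\qquad
w_2=\eta\cos\zeta,\\
X_e=2+\cos\zeta+\beta\sin\zeta .
\end{gather*}
Let $p_1$ be the mean-zero primitive of $4w_1$. The number $\beta$ and a periodic function $w_0$
are chosen below. In physical variables take the axis data and the curve
\[
(\Omega,W,p)=\big(\rho^{-1-b}\gamma,\ \rho^{-b}\delta^4w_0,\ \rho^{-2b}(P_*+\delta^2p_1)\big),
\qquad r_e=\delta\rho\sqrt{X_e}.
\]
As $\kappa,\mu_1\to0$, the rescaled problem converges, uniformly along the axis, to the one with
$\rho=1$, $z=\zeta$ and $\mu_1=0$. It suffices to treat that problem. With $r^2=\delta^2X$,
expansion of \eqref{CK} gives $W=\delta^4(w_0+w_1X+w_2X^2)+O(\delta^6)$ and
\begin{gather*}
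g_\theta=\delta^4r^2\{g_1+O(\delta^2)\},\qquad g_z=\delta^2r\{g_2+O(\delta^2)\},\\
g_1=\sum_{k=0}^2\frac{X^k}{2k+4}\Big(w_k\gamma'-\frac{w_k'\gamma}{k+1}\Big),\qquad
g_2=2w_1+4w_2X .
\end{gather*}
On $X=X_e$ we have $g_2=2\eta(1+\beta\sin2\zeta)$. We require $g_1=-2g_2^2/(5\gamma)$ there,
which gives $g_\theta<0$ and $q\to5/4$ as $\delta\to0$. The term $k=0$ of $g_1$ is
$-\frac14\gamma^2(w_0/\gamma)'$, so this requirement prescribes $\frac14(w_0/\gamma)'$. The
integral of the prescribed function over a period, divided by $\eta$, is smooth in
$(\eta,\beta)$. At $\eta=0$ it equals
\[
-\int_0^{2\pi}\Big\{\frac{X_e}{12}(4\sin\zeta+2\sin2\zeta)-\frac{X_e^2}{24}\sin\zeta\Big\}d\zeta
=-\frac{\pi\beta}{6}.
\]
It therefore vanishes for some $\beta=O(\eta)$. This gives a periodic $w_0$, holomorphic and
bounded in $|\operatorname{Im}\zeta|\le3$. \done

\subsection{Feeding the core}

Outside the core put
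\[
d=(r-r_e)/\rho,\qquad \psi=2^{-d_0/d},\qquad d_*=\min(d,\tfrac14-r),\qquad
\psi_*=\psi\,e^{-1/(1/4-r)} .
\]
The pulses of \S\ref{sec4} will have velocities along the vectors
\begin{equation}\label{es}
\be(s)=e_r-\sqrt{(q-1)(1+s^2)}\;\ba-s\,\ba^\perp ,
\end{equation}
where $s$ is called the slope. These vectors lie on the nondegenerate conic
$(q-1)(w_r^2+w_\perp^2)-w_\parallel^2=0$. Five points determine this conic, and its trace is
$2q-3$. Thus, for $1<q<\frac32$, any five tensors $\be(s_i)\otimes\be(s_i)$ with distinct slopes
form a basis of the symmetric tensors modulo the identity $I$.

\begin{proposition}\label{mean}
There are smooth time-periodic fields on the box, axisymmetric apart from their trivial
extension beyond $r=1/3$, with $\dv U=0$, $\int U=0$, $\sT$ traceless, and
\begin{equation}\label{meaneq}
\p_tU+\dv(U\otimes U+\sT)+\nabla p=\nu\Delta U+f_0 .
\end{equation}
They have the following properties.
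\begin{itemize}
\item[(i)] The force $f_0$ and all its derivatives are $O(h)$ in physical units. The functions
$V,W,U_r/\mu$ are regular, $U$ is the solution of Lemma \ref{core} in the core, and
$\|U-\chi_0r^{-b}e_\theta\|_2\le\epsilon/2$.
\item[(ii)] The stress $\sT$ vanishes outside $r_e<r<\frac14$. Inside, it and each of its
derivatives are $O(\psi_*d_*^{-C})$, with $C$ depending on the order.
\item[(iii)] Where $d_*\ge1/\Lambda$, we have $\Omega\asymp-g_\theta\asymp r^{-1-b}$, and $q$ lies
in a fixed compact subset of $(1,\frac32)$. There
$\sT=\sum_{i=-2}^2c_i\,\be(s_i)\otimes\be(s_i)$ modulo $I$, with $c_i\asymp\psi_*$ in local units
and with bounded, uniformly separated slopes.
\end{itemize}
\end{proposition}

\head{Proof} Steps 1--3 arrange $D>0$ outside the core. Steps 4 and 5 turn this single inequality
into (iii).

\head{Step 1, joining the core to the power law} Mark the core solution by a subscript $c$. For
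$0\le d\le3d_0$, define $(\Omega,W)$ by integrating $g=(1-\psi)g_c$ from $r_e$. Define $\cM$ by
keeping the defect equal to that of the core solution. Since $\psi$ increases with $d$, the
change of $(V,W)$ is $O(d\psi)$ and its $z$ derivative is $O(\psi)$. Hence $\cM-\cM_c$ and its $z$
derivative are $O(d\psi)$. These constants are independent of $d_0$. As $\tau_c=\nu g_c$,
\begin{gather*}
\sigma=\psi\{\nu g_c+O(d)+O(\mu^2d^{-C})\},\qquad q=(1-\psi)\,q_c\,\Omega_c/\Omega,\\
D=r(1-\psi)\{\nu|g_c|^2(1-q_c^{-1})+O(d_0)+o(1)\}.
\end{gather*}
Here $\nu|g_c|\asymp1$ in local units. Fix $d_0$ small. Then $D\ge c$ and $q\le1.3$ throughout
the layer. For $d\ge1/(2\Lambda)$ we also have $|\sigma_\perp|\le\sigma_\parallel\asymp\psi$, so
the state is admissible wherever $q>1$. For $d\ge d_0$ we have $\psi\ge\frac12$ and
$g/\Omega\in\mathbb D$.

On $2d_0\le d\le3d_0$, cut off the defect and interpolate $g/\Omega$ convexly to
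\[
(1-\delta)\,(g_*/\Omega_*)(r/\rho)+\delta\,(-1-b,0)\ \in\ \mathbb D .
\]
Keep this value for larger $r$, and recover $\Omega,W,\cM$ by integration. For $r\le4r_*\rho$ the
result differs from the reference state, scaled to radius $\rho$, by
$O(\eta+\delta|\log\delta|)$ in the units at $\rho$. Cut off its difference from the power law on
$r_*\le r/\rho\le2r_*$, and apply Lemma \ref{mom}(a) on the next octave. We obtain a steady regular
state which is the power law, with moments $\cM_\infty$, for $r\ge4r_*\rho$. For $d\ge d_0$ its
normalized shear lies in a compact subset of $\mathbb D$.

\head{Step 2, axial transport of energy} Let $Q=\int rW\{P+\frac12(V^2+W^2)\}\,dr$. For a steady
state with zero defect, and without the last term of $\tau_z$, \eqref{tau} gives
\[
\p_r(r^2\tau_\theta)=r\,U\cdot\nabla(rV),\qquad \p_r(r\tau_z)=r(U\cdot\nabla W+\p_zP).
\]
Multiply by $\Omega$ and $W$, use $\p_rP=V^2/r$, and integrate out to the power law region. The
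omitted terms are $O(\mu^2)$, so
\begin{equation}\label{energy}
\int r\,\tau\cdot g\,dr=-\p_zQ+o(1).
\end{equation}
Choose $\phi\in C_c^\infty(1,2)$ orthogonal to $r$ and $r^{2-b}$ but not to $r^{1-2b}$. The
profile $(r^{-b},\beta\phi)$ changes the total moments by $O(\beta^2)$, and Lemma \ref{mom}(a)
restores them. The derivative of its flux at $\beta=0$ is
$\frac{b-1}{2b}\int r^{1-2b}\phi\ne0$. After reparametrization we have a smooth family of
profiles with $Q=\beta$ which agree with the power law, moments included, outside $(1,2)$.

Insert this profile, rescaled, on $M\le r/\rho\le2M$, where $M>4r_*$, with
$\beta=-\p_\zeta\log\rho^\epsilon=O(\kappa)$. The normalized shear remains in $\mathbb D$. The
flux $Q$ gains the term $\beta(M\rho)^\epsilon=-M^\epsilon\p_\zeta\rho^\epsilon$. Put
\[
J_\infty(r)=\nu r^{-2b}\{K(r/r_0)^{1+b/2}-4\}.
\]
For $r\ge2M\rho$ we have $D=-2(1+b)\nu r^{-1-2b}$, and therefore
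\[
D+J_\infty'=\nu r^{-1-2b}\{6b-2+\tfrac12\epsilon K(r/r_0)^{1+b/2}\}\asymp\mu r^{-3b},
\]
which is the local unit of $D$. Let $\chi_1$ be a cutoff equal to $1$ for $d\le\frac32d_0$,
including the core, and $0$ for $d\ge2d_0$. By \eqref{rho} and \eqref{energy},
\begin{equation}\label{budget}
\int_0^{2M\rho}(1-\chi_1)D\,dr+J_\infty(2M\rho)\ \ge\
\nu\rho^{-2b}\Big\{M^\epsilon\,\frac{\p_\zeta^2\rho^\epsilon}{\rho^\epsilon}
+K\Big(\frac\rho{r_0}\Big)^{1+b/2}-C\Big\}.
\end{equation}
For small $\nu$ the constant $C$ is independent of $M$ and $K$. It accounts for the state of
Step 1, for the negative part of $J_\infty$, and for $\int\nu r\Omega|g_\theta|\,dr$, which
converges at infinity. By \eqref{convex} we can choose $M$, and then $K$, so that the braces in
\eqref{budget} exceed $1$. This is where $b<2/3$ is essential.

Let $\chi_2$ rise from $0$ to $1$ on $2M\le r/\rho\le3M$, and set
\[
D^+=\chi_1D+\chi_2(D+J_\infty')+c_0(z)(1-\chi_1-\chi_2),\qquad J=\int_0^r(D^+-D)\,dr .
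\]
Choose $c_0$ so that $J=J_\infty$ for $r\ge3M\rho$. Then $c_0\int(1-\chi_1-\chi_2)\,dr$ is the
left side of \eqref{budget} plus $\int_{2M\rho}^{3M\rho}(1-\chi_2)(D+J_\infty')\,dr$, so
$c_0\ge c$ in local units. Thus $J$ is regular, it vanishes for $d\le\frac32d_0$, and
\begin{equation}\label{Dplus}
D+\p_rJ\ge c>0\qquad\text{outside the core.}
\end{equation}

\head{Step 3, radial transport of energy} We realize $J$ as the inward energy flux of small
axisymmetric waves. Write $J=J_+^2-J_-^2$, where $J_\pm=\chi\,(J\pm J_0)/(2\sqrt{J_0})$. Here
$J_0=\mu r^{1-3b}$, and $\chi$ is supported in $d>d_0$ and equals $1$ for $d\ge\frac32d_0$.

The inverse time unit $\varpi=\mu r^{-1-b}$ satisfies $-r\varpi'/\varpi\asymp1$. Put
$\varpi_j=2^j\varpi(1)$ for $j\ge1$, and let $\Psi'=1/(r\varpi)$. Take regular cutoffs $\phi_j(r)$,
supported where $\varpi\asymp\varpi_j$, whose squares sum to one over even $j$ and also over odd
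$j$. With $N=N_1$ and $\varrho=-\p_rW/\p_r\Omega$, set
\[
B_1=N^{-5}\sum_ja_j\sin\big\{\varpi_j(N^9t+(-1)^jN\Psi)\big\},\qquad A_1=\varrho B_1,
\]
and $\Omega_1=r^{-3}\p_rA_1$, $W_1=r^{-1}\p_rB_1$. The amplitudes are
\[
a_j=\phi_jJ_\pm\big\{\tfrac12(\varrho^2r^{-3}+r^{-1})\varpi_j^2\Psi'\big\}^{-1/2},
\]
with the upper sign for even $j$. The time average of $\Omega_1\p_tA_1+W_1\p_tB_1$ is then exactly
$J$. Consequently
\[
S:=\p_r\Omega_1\,\p_tA_1+\p_rW_1\,\p_tB_1
=\p_r(\Omega_1\p_tA_1+W_1\p_tB_1)-\tfrac12\p_t(r^3\Omega_1^2+rW_1^2)
\]
has average $\p_rJ$. Define $A_2$, with zero time average, by $\p_r\Omega\;\p_tA_2=\p_rJ-S$, and
put $\Omega_2=r^{-3}\p_rA_2$. Add $A_1+A_2$, $B_1$, $\Omega_1+\Omega_2$ and $W_1$ to $A$, $B$,
$\Omega$ and $W$.

A derivative in $r$, $t$ or $z$ costs $N$, $N^9$ or $1$ respectively. Thus
$A_1,B_1=O(N^{-5})$, $S=O(N)$ and $A_2=O(N^{-8})$. Consider the change in the last three
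components of $\cN$. Its terms of degree one or two in $B_1$ are either steady and $O(N^{-8})$,
or have amplitude $O(N^{-4})$ and radial frequency $\asymp N$. Repeated integration by parts
gives primitives of the latter terms, with no larger support and of size $O(N^{-5})$, up to a
remainder $O(N^{-20})$. Add these primitives to $P,F,G$. The terms of higher degree are
$O(N^{-11})$.

The defect has now changed by a quantity for which $e_0=O(N^{-8})$ and $e_1=O(N^{-2})$, while
$K_1=O(N^5)$. Remove this change by Lemma \ref{mom}(b). Since $\tau=O(N^4)$, doing so affects $D$
by $O(N^{-2})+o(1)$. In
\[
D=\p_r\Omega\,r^2\tau_\theta+\p_rW\,r\tau_z+2\nu r\Omega g_\theta
\]
the large new terms are $\p_r\Omega\,\p_tA_1+\p_rW\,\p_tB_1=0$ and
$S+\p_r\Omega\,\p_tA_2=\p_rJ$. All the other new terms are $O(N^{-2})+o(1)$. By \eqref{Dplus},
for large $N_1$ the new state has $D\ge c$ outside the core. Its shear has changed by
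$O(N^{-3})$, and nothing has changed for $d\le d_0$.

\head{Step 4, making the state admissible} Define $d_1<d_0$ by $\psi(d_1)=1/20$, so that $q>9/8$
for $0\le d\le d_1$. For $d\ge d_1$ the data $(\Omega,g,\tau,\nu\Omega)$, in local units, lie in
a fixed compact set. On it $\Omega>0>g_\theta$ and $D>0$, and \eqref{adm} holds whenever $q>1$.

Write a shear as $-2\Omega q(1,x)/(1+x^2)$, and let $x_0$ be the present value of $x$. With
$\tau$ and $\Omega$ frozen, $D>0$ is a condition of the form $1+k(x-x_0)>0$, where $k$ is a
smooth function of the data. For $e\ge0$ consider the loop
\[
x(\phi)=x_0+\frac{2l(\cos\phi-kl)}{1-2kl\cos\phi+k^2l^2},\qquad l=\frac e{\sqrt{2+k^2e^2}} .
\]
It has mean $x_0$ and variance $e^2$. Moreover $1+k(x-x_0)$ is a Poisson kernel, so it is
positive. Reparametrize the loop so that the new parameter has density proportional to $1+x^2$.
Then the loop of shears
\[
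\tilde g=-2\Omega\tilde q\,\frac{(1,x)}{1+x^2},\qquad \tilde q=q\Big(1+\frac{e^2}{1+x_0^2}\Big),
\]
has mean $g$. For small $\iota>0$ take
\[
e=\chi(q)\big\{(1+x_0^2)\big((1+3\iota)/q-1\big)\big\}^{1/2},
\]
where $\chi$ falls from $1$ to $0$ on $[1+\iota,1+2\iota]$. The loop is constant if
$q\ge1+2\iota$, and otherwise $1+\iota\le\tilde q\le1+3\iota$. The values of $x$ are bounded, and
$1+k(x-x_0)$ is bounded below, independently of $\iota$. At $\tilde q=1$, \eqref{qD} would give
$\sigma_\parallel\ge c$ for $\sigma=\tau-\nu\tilde g$. So, for a small fixed $\iota$, every point
of every loop is admissible with a uniform margin.

Let $\mathcal L$ be the mean-zero primitive of $\tilde g-g$ in the loop parameter. Add
$N_2^{-1}(\mathcal L_\theta,r\mathcal L_z)$ to $(\Omega,W)$, with the parameter set equal to
$N_2\log r$, and leave $\cM$ unchanged. The shear becomes $\tilde g+O(N_2^{-1})$. The changes in
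$V,W$ and the defect are $O(N_2^{-1})$, as are their $(z,t)$ derivatives. Restore the defect by
Lemma \ref{mom}(b). In all, $\tau$ changes by $O(N_2^{-1})+o(1)$. For large $N_2$ the state is
uniformly admissible on $d\ge1/(2\Lambda)$, with $|\sigma|\asymp\psi$.

\head{Step 5, the other stress components and the cutoff} By \eqref{adm} we can write
$\sigma=\sigma_0(\sqrt{q-1}\cosh x\;\ba+\sinh x\;\ba^\perp)$, with $\sigma_0\asymp\psi$ and $x$
bounded. Put $s_i=\sinh(x+i)$ and
\[
\sT^\circ=\sigma_0\Big(\sum_{i=-2}^2\cosh i\Big)^{-1}\sum_{i=-2}^2\be(s_i)\otimes\be(s_i).
\]
Then $(\sT^\circ_{r\theta},\sT^\circ_{rz})=-\sigma$. Let $\bc_1=O(\mu)$ be the defect assigned to
$\sT^\circ$ by \eqref{other}, with $c_A=c_B=0$. Cut it off between $d=1/\Lambda$ and
$d=1/(2\Lambda)$, and add it by Lemma \ref{mom}(b).

Near the edge, compare with the core solution, for which $\sT=0$ modulo $I$ exactly. All
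differences from it, with their derivatives, are $O(\psi d^{-C})$. Bounds of this form survive
differentiation and radial integration. Hence the traceless part of $\sT$ obeys such bounds.
For $d\ge1/\Lambda$ it equals that of $\sT^\circ$ up to $O(\mu\Lambda^C\psi)=o(\psi)$. The basis
property following \eqref{es} gives (iii). Move the trace of $\sT$ into the pressure.

For $r\ge1/8$ every step has been independent of $z$. Multiply $V$ and $B$ by $\chi_0$, keeping
$W=\p_rB/r$. Multiply $\sT$ by a cutoff which is $1$ for $r\le1/6$, is positive exactly for
$r<1/4$, and equals $e^{-1/(1/4-r)}$ just below $1/4$. The radial part of the resulting error in
\eqref{NSR} is a gradient. Its other components are supported in $\frac16\le r\le\frac13$ and are
$O(\mu)$ with all derivatives. They form $f_0$. Axisymmetry and the cutoff of $B$ give
$\int U=0$. Finally, the tube $r\le3Mr_0$ shrinks to the axis, and outside it the relative
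deviation from the cut-off power law is as small as we wish when $N_1,N_2$ are large. Since
$|U|\le Cr^{-b}$, this gives the $L^2$ bound in (i). \done

\section{\large Realization of the Reynolds stress}\label{sec4}

We now replace $\sT$ by velocity fluctuations, with an error smaller than any prescribed power
of $\nu$.

\subsection{Boxes and slots}

By Proposition \ref{mean}(ii), $\sT$ is negligible where $d_*\le3/\Lambda$. Cover the rest of its
support in $(r,z,t)$, modulo the periods, by boxes of side $\asymp\Lambda^{-3}$ in local units.
A box is taken to wrap around the $z$ circle if it is long enough. Each box meets boundedly
many others. Take cutoffs $\chi$ on the boxes, each derivative costing $O(\Lambda^3)$, with
$\sum\chi^2=1$ on $d_*\ge3/\Lambda$. The weight $\psi_*$ varies by a bounded factor on a box.
Freeze the five slopes at its centre and move them slightly, so that $|s_i|\ge c$ and still
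$c_i\asymp\psi_*$. A \emph{label} $j$ is a box together with one of its slopes $s_j$.

Introduce the clock
\[
y=t+\Psi_1(r),\qquad \Psi_1'=r^b/h .
\]
Let $r_j$ be the central radius of the box. Give label $j$ a periodic family of $y$ intervals,
called \emph{slots}, of length $2c_1\Lambda r_j^{1+b}$. Their period is $\asymp\Lambda r_j^{1+b}$
and is the time period of $U$ divided by a power of two. For small $c_1$, labels whose boxes meet
can be given disjoint slots. Indeed, place the families one at a time. Each earlier neighbour
excludes only a fraction $O(c_1)$ of the possible positions.

We treat $y$ as an independent variable. Thus $\p_t$ becomes $\p_t+\p_y$, and $\nabla$ becomes
$\nabla'=\nabla+\Psi_1'e_r\p_y$. In a box, rescale all lengths by $r_j$, velocity by $r_j^{-b}$
and time by $r_j^{1+b}$, and measure $y$ from the centre of a slot. Then
$r=1+O(\Lambda^{-3})$, $|y|\le c_1\Lambda$, and the viscosity is $\hat\nu\le\mu(r_j)$.

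Write $\cS(E)$ for the functions which, together with each derivative in $r,\mu z,\mu t,y$ and a
further angle $\varphi$, are bounded by $C\Lambda^CE$. Here $\mu$ is frozen at $r_j$, $C$ depends
on the order of the derivative, and vectors are taken in cylindrical components. On these
classes $\p_z$, $\p_t$ and multiplication by $U_r$ gain a factor $\mu\le h^{10}$, while $\nabla'$
loses $h^{-1}$.

A bar denotes the mean in $\varphi$, and $[\,\cdot\,]$ the mean in $y$. All operations on the
unknowns below are local in $(r,z,t)$. Near each point, therefore, they produce functions whose
$y$ period is the longest period of the boxes there. So $[\,\cdot\,]$ and the mean-zero primitive
$\p_y^{-1}$ preserve $\cS(\psi_*)$. Let $\vartheta_j(y)$ be a cutoff on the slots of $j$ which
equals $1$ on their middle halves.

\subsection{A single pulse}

Freeze $\ba$, $q$, $f_1=|g|/q$ and $f_2=|g|-f_1$ at the centre of the box. Define the growth rate
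$\Gamma$ and the wavelength $\lambda\le Ch^5$ by
\[
\Gamma(s)=\sqrt{f_1f_2/(1+s^2)},\qquad \nu_*:=\hat\nu/\lambda^2=\Gamma(s_j)/(1+s_j^2).
\]
Choose a constant vector $(k_\theta,k_z)=\ba^\perp+O(\Lambda^{-1})$ whose scalar product with $g$
at the centre is $-\Lambda^{-1}\operatorname{sgn}s_j$. Adjust it by $O(\lambda)$ so that
$(k_\theta\theta+k_zz)/\lambda$ is well defined modulo $2\pi$. With $\cH=k_\theta\Omega+k_zW$, put
\[
\Phi_0=k_\theta\theta+k_zz+\int_1^r(s_j+\Psi_1'\cH)\,dr-y\cH,\qquad
\xi_0=(s_j-y\,\p_r\cH,\ k_\theta/r,\ k_z).
\]
Direct differentiation shows that
\begin{equation}\label{phase0}
\nabla'\Phi_0-\xi_0\quad\text{and}\quad(\p_t+\p_y+U\cdot\nabla')\Phi_0\quad
\text{belong to }\mu h^{-1}\cS(1).
\end{equation}
The radial component of $\xi_0$ is $s(y)+O(\Lambda^{-2})$, where
$s(y)=s_j+y\Lambda^{-1}\operatorname{sgn}s_j$. Put
\[
E(y)=\exp\int_0^y\{\Gamma(s)-\nu_*(1+s^2)\}\,dy .
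\]
For small $c_1$ the integrand vanishes at $0$ and has derivative $\asymp-1/\Lambda$. Hence
$e^{-Cy^2/\Lambda}\le E\le e^{-cy^2/\Lambda}$. The principal linear system, for fields with zero
mean in $\varphi$, is
\begin{equation}\label{lin}
\begin{gathered}
\p_yw-2\Omega w_\theta e_r+(g+2\Omega e_\theta)w_r-\nu_*|\xi_0|^2\p_\varphi^2w
+\xi_0\p_\varphi p_w=R_1,\\
\xi_0\cdot\p_\varphi w=R_2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{pulse}
(a) System \eqref{lin} has a linear solution operator which preserves $\cS(E)$ and acts at each
$(r,z,t)$ separately.

(b) The homogeneous system has a solution $w=\bE_j\cos\varphi$, with velocity and pressure in
$\cS(E)$, such that
$[\vartheta_j^2\bE_j\otimes\bE_j]=\be(s_j)\otimes\be(s_j)+O(\Lambda^{-1/2})$.
\end{lemma}

\head{Proof} Subtracting $\xi_0|\xi_0|^{-2}\p_\varphi^{-1}R_2$ reduces (a) to the case $R_2=0$.
The component of the equation along $\xi_0$ then determines the pressure. For the harmonic
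$e^{il\varphi}$, $l\ne0$, use $w_r$ and $w_\parallel=w\cdot\ba$ as coordinates on $\xi_0^\perp$.
We have $w\cdot\ba^\perp=-sw_r+O(|w|/\Lambda)$ and $\p_y\xi_0=O(1/\Lambda)$. Projection onto
$\xi_0^\perp$ therefore gives an ordinary differential equation with matrix
\[
\begin{pmatrix}0&-f_1/(1+s^2)\\-f_2&0\end{pmatrix}-l^2\nu_*|\xi_0|^2I+O(\Lambda^{-1}),
\]
where the error is independent of $l$. The first matrix has eigenvalues $\pm\Gamma(s)$ and
eigenvectors $(1,\mp\sqrt{(q-1)(1+s^2)})$. Passing to this basis adds another error
$O(\Lambda^{-1})$. Since the slot has length $O(\Lambda)$, the propagator from $y'$ to $y\ge y'$
is bounded by $CE(y)/E(y')$, uniformly in $l$. Solve with zero data at the left end of the slot.
Duhamel's formula, applied to the equation and to its derivatives, loses only powers of $\Lambda$
and $l$. Smoothness in $\varphi$ absorbs the latter. This proves (a).

For (b), start at the left end in the growing direction, with size $E$. In eigenvector
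coordinates $x_\pm$ we have $\p_y(x_-/x_+)=-2\Gamma x_-/x_++O(\Lambda^{-1})$ as long as
$|x_-/x_+|\le1$. Thus $x_-/x_+=O(\Lambda^{-1})$ and $x_+\asymp E$ throughout the slot. The velocity
amplitude is $x_+\{\be(s_j)+O((1+|y|)/\Lambda)\}$. The Gaussian bounds on $E$ give (b) after the
normalization $[\vartheta_j^2(\bE_j)_r^2]=1$. \done

\subsection{Proof of Proposition \ref{fixedb}}

We seek
\[
u=U+v+\sum_j\vartheta_jw_j,
\]
with additional pressure $p_v+\sum\lambda\vartheta_jp_{w_j}$. The fields $v,p_v$ depend on
$(r,z,t,y)$ and have zero mean in $y$. The field $w=w_j$ is supported in its box, is defined on its
slots, and has zero mean in $\varphi$. It is evaluated at $\varphi=(\Phi_0+\Phi)/\lambda$, where
the correction $\Phi(r,z,t,y)$ is also unknown. Different $\vartheta_jw_j$ have disjoint supports.
Put
\begin{gather*}
\tilde U=U+v,\qquad \xi=\nabla'(\Phi_0+\Phi),\qquad
\mathsf R=v\otimes v+\sum\vartheta_j^2\,\overline{w_j\otimes w_j},\\
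\cQ=w\cdot\nabla'w-(\p_\varphi^{-1}\nabla'\cdot w)\,\p_\varphi w .
\end{gather*}
We impose the equations
\begin{gather}
(\p_t+\p_y)(\Phi_0+\Phi)+\tilde U\cdot\xi=0,\label{eik}\\
\begin{gathered}
(\p_t+\p_y+\tilde U\cdot\nabla')w+w\cdot\nabla'\tilde U+\cQ-\overline\cQ
+(\xi\p_\varphi+\lambda\nabla')p_w=\nu_*(\xi\p_\varphi+\lambda\nabla')^2w,\\
\xi\cdot\p_\varphi w=-\lambda\nabla'\cdot w,
\end{gathered}\label{wave}\\
\begin{gathered}
(\p_t+\p_y+U\cdot\nabla')v+v\cdot\nabla U+\nabla'\cdot(\mathsf R-[\mathsf R])+\nabla'p_v
=\hat\nu\,\nabla'^2v,\\
\nabla'\cdot v=0,
\end{gathered}\label{fast}\\
[\mathsf R]=\sT\quad\text{modulo }I.\label{stress}
\end{gather}
By the divergence constraint in \eqref{wave}, $\cQ$ is the full term $w\cdot\nabla w$. Integration
by parts in $\varphi$ gives $\overline\cQ=\nabla'\cdot\overline{w\otimes w}$. Hence these equations
and \eqref{meaneq} add up to \eqref{NS} with force $f_0$, apart from terms containing derivatives of
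$\vartheta_j$ or the factor $\vartheta_j^2-\vartheta_j$. Those terms live where
$E\le e^{-c\Lambda}$, so they are negligible.

Introduce one more unknown, a symmetric tensor $\hat\sT(r,z,t)\in h\,\cS(\psi_*)$. In each box
expand $\mu^{-1}\sT+\hat\sT$, modulo $I$, in the five tensors
$[\vartheta_j^2\bE_j\otimes\bE_j]$. By Proposition \ref{mean} and Lemma \ref{pulse}(b), the
coefficients satisfy $c_j\asymp\psi_*$ and $c_j\in\cS(\psi_*)$. Thus
\[
w_j^0=\chi\sqrt{2c_j}\;\bE_j\cos\varphi\ \in\ \cS(\psi_*^{1/2}E)
\]
solves the homogeneous system \eqref{lin}, with a pressure $p^0_j$, and
\[
\mathsf R^0:=\sum_j\big[\vartheta_j^2\,\overline{w_j^0\otimes w_j^0}\big]
=\Big(\sum\chi^2\Big)(\mu^{-1}\sT+\hat\sT)\quad\text{modulo }I .
\]
The weight $\psi_*$ is smaller than every power of $\nu$ where $\sum\chi^2\ne1$. So
\eqref{stress} holds with negligible error if
\begin{equation}\label{That}
\hat\sT=\mathsf R^0-\mu^{-1}[\mathsf R].
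\end{equation}
Normalize the other unknowns by
\begin{gather*}
\Phi=h^3\hat\Phi,\qquad (w,p_w)=\mu^{1/2}\{(w^0,p^0)+h(\hat w,\hat p_w)\},\\
(v_r,v_\theta,v_z,p_v)=\mu h^{-2}(h\hat v_r,\hat v_\theta,\hat v_z,\hat p_v).
\end{gather*}
Let $\mathcal X$ be the list of hatted unknowns. Let $\cS$ be the product class with weight $1$ for
$\hat\Phi$, weight $\psi_*^{1/2}E$ for $(\hat w,\hat p_w)$, and weight $\psi_*$ for the rest. The
equations take the form $\mathcal X=h\mathcal F(\mathcal X)$, as follows.
\begin{itemize}
\item Integrate \eqref{eik} from the centre of the slot. By \eqref{phase0}, every term other than
$\p_y\Phi$ has a factor $\mu h^{-2}\le h^8$.
\item In \eqref{wave}, keep the operator \eqref{lin} on the left and invert it by Lemma
\ref{pulse}(a). Relative to $(w,p_w)$, the remaining terms carry the factors
$\xi-\xi_0=O(h^2)$, $\lambda\nabla'=O(h^4)$, $\mu^{1/2}\nabla'=O(h^4)$ or $\mu h^{-3}\le h^7$.
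One power of $h$ is used by the normalization of $\hat w$, and at least one remains.
\item Solve the $\theta$ and $z$ components of \eqref{fast} for $\p_y\hat v_\theta$ and
$\p_y\hat v_z$. The term $(g+2\Omega e_\theta)v_r$ has a factor $h$ by the normalization of $v_r$.
So does $\nabla'\cdot(\mathsf R-[\mathsf R])$, whose size is $\mu h^{-1}$. The other terms are
smaller. Solve the divergence constraint for $\Psi_1'\p_y\hat v_r$ and the radial component for
$\Psi_1'\p_y\hat p_v$. Division by $\Psi_1'\asymp h^{-1}$ gives a factor $h$ in both. All four
right sides have zero mean in $y$, so $\p_y^{-1}$ applies.
\item The right side of \eqref{That} consists of terms containing $h\hat w$, and of
$\mu^{-1}[v\otimes v]$, which has a factor $\mu h^{-4}\le h^6$.
\end{itemize}
The map $\mathcal F$ is built from products, linear operations preserving the classes, and the
square roots $\sqrt{c_j}$ with $c_j\asymp\psi_*$. Therefore, if
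$\mathcal X,\mathcal X'\in h\cS$ and $\mathcal X-\mathcal X'\in h^n\cS$, then
$\mathcal F(\mathcal X)\in\cS$ and $\mathcal F(\mathcal X)-\mathcal F(\mathcal X')\in h^n\cS$.
The iterates $\mathcal X_0=0$, $\mathcal X_{n+1}=h\mathcal F(\mathcal X_n)$ consequently satisfy
$\mathcal X_{n+1}-\mathcal X_n\in h^{n+1}\cS$. We stop after finitely many steps, so convergence is
not required.

Substitute the clock and the phases into $\mathcal X_n$. The result is smooth and has the time
period of $U$. Each physical derivative costs at most a fixed power of $1/\nu$, independent of
$n$. For large $n$, the divergence of $u$ and the error in \eqref{NS} with force $f_0$ are
therefore smaller than any prescribed power of $\nu$, in any prescribed $C^k$ norm. The spatial mean
of $u$ is negligible, by repeated integration by parts in $r$. Each integration gains a factor
$h\Lambda^C$ for $v$, and a factor $\lambda h^{-1}\Lambda^C$ for $w$ because $|\xi_r|\ge c$.

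Subtract the mean and $\nabla\Delta^{-1}\dv u$. Define $f$ as the divergence-free part of
$\p_tu+u\cdot\nabla u-\nu\Delta u$. Then \eqref{NS} holds exactly and $\|f\|_{C^k}=O(h)$. The
fluctuations are $o(r^{-b})$ and vanish in the core, and the last correction is uniformly small
together with its gradient. Proposition \ref{mean}(i) gives the $L^2$ estimate and
$\|u\|_\infty\le C\ell^{-b}$. In a ball of radius $c\ell$ about the origin, Lemma \ref{core} gives
$\Omega\asymp\ell^{-1-b}$ and axial vorticity $2\Omega+g_\theta\ge c\ell^{-1-b}$. This supplies
both lower bounds. \done

\section{\large Size of the inverse length scales}

The Table lists the exponents attained by the flows of Theorem \ref{main}. For comparison,
Kolmogorov's theory without intermittency gives the entries in the column $m=1$ for every $m$.

\begin{table}[htb]
\centering
\begin{tabular}{||c|c|c|c|c|c|c||}\hline
$m$ & 1 & 9/8 & 3/2 & 2 & 3 & $\infty$\\\hline
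$\lambda_m^{-1}$ & 3/4 & 1 & 3/2 & 15/8 & 9/4 & 3\\\hline
$\min_t\Omega_m/U_0$ & 1/2 & 1 & 2 & 11/4 & 7/2 & 5\\\hline
\end{tabular}
\caption{\textit{\small The attained exponents of $Re$, namely $3-9/4m$ and $5-9/2m$.}}
\end{table}

The same flows attain the exponents of the larger hierarchy in \cite{G19}. For $n\ge1$ the
Gagliardo-Nirenberg inequality
$\|\nabla u\|_{2mn}^n\le C\|u\|_\infty^{n-1}\|\nabla^nu\|_{2m}$ and Proposition \ref{fixedb} give
$\|\nabla^nu\|_{2m}\ge c\,\ell^{-n-b+3/2m}$. Hence, for each $n\ge1$ and $1\le m\le\infty$, and at
all times,
\begin{equation}
\big(\nu^{-1}\|\nabla^nu^\nu\|_{2m}\big)^{\frac{2m}{2m(n+1)-3}}\ge Re^{3-o(1)},\qquad
\nu^{-1}\|u^\nu\|_\infty\ge Re^{3-o(1)} .
\end{equation}
The case $m=1$ shows that the exponent $3$ in the Reynolds number form of the
Foias-Guillop\'e-Temam bounds is optimal at every order, for the forces considered here.

In \cite{G12} an analogy with the $\beta$-model assigns a different dimension $3/(4m-3)$ to each
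moment. In the present flows one point-like structure attains all the bounds. Its scaling has a
simple physical reading. An energy flux $u_r^3r^2$ of order one through every scale $r$ requires
a velocity $u_r\sim r^{-2/3}$, which is the extreme exponent of \cite{GV}. The local Reynolds
number $u_rr/\nu$ then falls to one at $r\sim\nu^3$. The Kolmogorov length of these flows still
has its classical exponent, so the mean dissipation rate gives no sign of the much smaller neck.

The construction relies on carefully seeded instabilities, and no claim is made that such flows
are stable or typical of turbulence. We have not removed the factor $Re^{o(1)}$, nor shown that
a steady band-limited force can sustain the same scales.

\end{document}
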